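\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Sph}{{\bf S}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Conformal dynamics and focusing]{Conformal dynamics and the focusing of light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lorentzian Lichnerowicz conjecture under the curvature hypotheses of Hawking and Penrose. A closed smooth Lorentzian manifold of dimension at least three which satisfies the null convergence condition and the generic condition has compact conformal group, unless it is conformally flat. No analyticity, no completeness and no assumption on the group is needed.
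\end{abstract}

\maketitle

\section{Introduction}

A group of conformal transformations of a pseudo-Riemannian manifold $(M,g)$ is {\it inessential} if it acts by isometries of some metric conformal to $g$, and {\it essential} otherwise. Compact groups are inessential, by averaging. The theorem of Ferrand and Obata \cite{ferrand}, \cite{obata} says that the round sphere is the only closed Riemannian manifold with noncompact conformal group. Frances proved a local counterpart in \cite{local}: a Riemannian conformal vector field which is essential near a zero forces conformal flatness there. His method, developed further in \cite{degen} and \cite{formes}, follows short conformal geodesics under the dynamics. A main goal of this line of work is the following problem, which goes back to \cite{dg}.

\begin{conjecture}[Lorentzian Lichnerowicz conjecture]
\label{conj}
A closed Lorentzian manifold of dimension $n\geq 3$ with essential conformal group is conformally flat.
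\end{conjecture}

There are many conformally flat essential examples \cite{essentiel}. The statement fails for open manifolds \cite{aleks}, and in every signature $(p,q)$ with $p,q\geq 2$ \cite{contre}. It is known for real-analytic metrics when $n=3$ \cite{fm} or when $\pi_1(M)$ is finite \cite{mp}, and a local form holds for analytic conformal vector fields \cite{dfmpz}. For smooth metrics, the published results require an algebraic hypothesis, such as the action of a simple Lie group \cite{pecastaing} or a form of homogeneity \cite{mehidi}. A version for spacetimes without observer horizons is studied in \cite{ghz}.

Here we allow arbitrary smooth metrics and arbitrary groups, possibly discrete, and we impose instead the usual curvature conditions of general relativity \cite[Chapter 4]{he}. Our sign convention gives the round sphere positive Ricci curvature. The {\it null convergence condition} asks that $\Ric(\xi,\xi)\geq 0$ for every lightlike vector $\xi$. The {\it generic condition} asks that along each inextendible lightlike geodesic $\gamma$, the tidal operator $R(\cdot,\gamma')\gamma'$ of $\gamma'^{\perp}/\R\gamma'$ be nonzero at one point at least.

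\begin{theorem}
\label{thm.main}
Let $(M,g)$ be a closed smooth Lorentzian manifold of dimension $n\geq 3$, satisfying the null convergence condition and the generic condition. Then:
\begin{enumerate}
\item Either $\Conf(M,g)$ is compact, hence inessential.
\item Or $(M,g)$ is conformally flat. If in this case $\Conf(M,g)$ is noncompact and $g$ is lightlike complete, then the universal cover of $M$ is conformally equivalent to the Einstein static universe $(\R\times\Sph^{n-1},-dt^2+g_{\Sph^{n-1}})$.
\end{enumerate}
\end{theorem}

Both conditions hold when $\Ric$ is positive on the lightcones. This is a $C^2$-open condition, satisfied for instance by $-dt^2+h$ on $\Sph^1\times N$ whenever $h$ has positive Ricci curvature. In particular, Conjecture \ref{conj} holds in a $C^2$-neighborhood of the compact Einstein universe. When $\pi_1(M)$ is finite, case (2) cannot occur, and we obtain the compactness theorem of \cite{mp} for smooth metrics under the two conditions.

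Theorem \ref{thm.main} follows from a conformally invariant statement which has no curvature hypothesis. Along an affinely parametrized lightlike geodesic, consider the linear form of Raychaudhuri's equation:
\begin{equation}
\label{eq.foc}
y''+\frac{\Ric(\gamma',\gamma')}{n-2}\,y=0 .
\end{equation}
We say that an inextendible lightlike geodesic is {\it non-focusing} if (\ref{eq.foc}) has a solution with positive infimum. We say that it is {\it principal} if the Weyl part of its tidal operator vanishes identically. Let $\Omega$ be the open set where the Weyl tensor (the Cotton tensor if $n=3$) is nonzero.

\begin{theorem}
\label{thm.general}
Let $(M,g)$ be a closed smooth Lorentzian manifold of dimension $n\geq 3$ with noncompact conformal group. Then either $(M,g)$ is conformally flat, or $\overline\Omega$ contains a non-focusing principal lightlike geodesic.
\end{theorem}

This can be compared with Zeghib's theorem \cite{zeghib}, by which a closed Lorentzian manifold with noncompact {\it isometry} group is foliated by totally geodesic lightlike hypersurfaces. The lightlike geodesics of those hypersurfaces are principal and non-focusing.

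Part of the method works in every signature. By a {\it scalar conformal invariant} we mean a complete contraction $I_g$ of the curvature and its covariant derivatives, or a linear combination of such, satisfying $I_{\lambda^2g}=\lambda^{-w}I_g$ for some $w>0$ and all positive functions $\lambda$. The traces of the powers of the Weyl operator are examples.

\begin{theorem}
\label{thm.signature}
Let $(M,g)$ be a closed smooth manifold of type $(p,q)$, with $p,q\geq 1$ and $p+q\geq 3$, satisfying the null convergence condition. Assume that there is one point at which $\Ric$ is positive on the lightcone and some scalar conformal invariant is nonzero. Then $\Conf(M,g)$ is compact.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. What remains is the case where non-focusing principal geodesics exist. They occur on the product of a flat Lorentzian $2$-torus and a round sphere, whose isometry group can be noncompact. This example also shows that the generic condition cannot simply be removed from Theorem \ref{thm.main}.

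The proofs do not use holonomy sequences. Somewhat as in Schoen's proof of the Riemannian theorem \cite{schoen}, we estimate the conformal factor through a curvature equation, here an ODE along light rays. This ODE was used by Kiosak and Matveev for Einstein metrics \cite{km}. It also underlies Markowitz's pseudodistance \cite{markowitz}, \cite{chalumeau}, which gives compactness for the opposite sign of the Ricci curvature but vanishes identically on the Einstein universe. The main new point is an integral inequality, uniform over the whole group, which bounds the derivative of a conformal map by the {\it logarithm} of its conformal factor.

\subsection{Organisation of the paper}
Section \ref{sec.prelim} describes how conformal maps act on equation (\ref{eq.foc}). Section \ref{sec.focus} shows that in the absence of non-focusing principal geodesics, positive solutions cannot stay long at a given size. In Section \ref{sec.collapse} we deduce the integral inequality, and show that divergent sequences of conformal maps collapse $\Omega$ almost everywhere, in a very constrained way. Section \ref{sec.general} derives from this the structure of the Weyl tensor, and proves Theorem \ref{thm.general}. The other two theorems are proved in the last section.

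\section{Conformal maps and lightlike geodesics}
\label{sec.prelim}

Throughout, $M$ is closed and connected, of dimension $n\geq 3$, and $G=\Conf(M,g)$. The metric $g$ is indefinite, and it is Lorentzian from Section \ref{sec.principal} to Section \ref{sec.flat}. The letters $c$ and $C$ denote positive constants which never depend on the conformal map under consideration.

\subsection{An auxiliary metric}
Split $TM$ as a $g$-orthogonal sum of a positive and a negative subbundle, and change the sign of $g$ on the latter. All norms and lengths refer to the resulting Riemannian metric $g_+$. For $f\in G$, we define $\lambda>0$, $\Upsilon$ and $u$ by
$$f^*g=\lambda^2g,\qquad \Upsilon=d\log\lambda,\qquad u=\|Df\| .$$
Then $u\geq\lambda$, $\|(Df)^{-1}\|=u/\lambda^2$, and
\begin{equation}
\label{eq.vol}
\int_M\lambda^n\,d\vol=\vol(M).
\end{equation}
The Levi-Civita connection of $f^*g$ is
\begin{equation}
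\label{eq.lc}
\widehat\nabla_\xi\eta=\nabla_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi-g(\xi,\eta)\Upsilon^\sharp .
\end{equation}
So $Df$ and $\Upsilon$ control the $2$-jet of $f$. The Lie group $G$ preserves a parallelism on the Cartan bundle, which is a bundle of $2$-frames, and acts properly on it \cite[Theorems I.3.2 and IV.6.1]{kobayashi}. This gives:

\begin{lemma}
\label{lem.proper}
Let $f_k\in G$ and $x_k\in M$. If $u_k$, $|\Upsilon_k|$ and $1/\lambda_k$ are bounded at the points $x_k$, then $(f_k)$ has a subsequence converging in $G$.
\end{lemma}

\subsection{The focusing equation}
For lightlike $\xi$, put $P(\xi)=\Ric(\xi,\xi)/(n-2)$.

\begin{lemma}
\label{lem.cov}
Let $\gamma(\tau)$ be an affinely parametrized lightlike geodesic, let $f\in G$, and let $\sigma=1/\lambda$ along $\gamma$. Then
\begin{equation}
\label{eq.sigma}
\sigma''+P(\gamma')\,\sigma=P(Df\,\gamma')\,\sigma .
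\end{equation}
If $z$ solves (\ref{eq.foc}) along $\gamma$, then $\lambda z$ solves (\ref{eq.foc}) along the lightlike geodesic $f\circ\gamma$, once the latter is affinely reparametrized.
\end{lemma}

\begin{proof}
The Ricci tensor of $f^*g=\sigma^{-2}g$ is $\Ric+(n-2)\sigma^{-1}\nabla^2\sigma$, up to a multiple of $g$. Evaluating on $\gamma'$ gives (\ref{eq.sigma}). By (\ref{eq.lc}), an affine parameter $\hat\tau$ for $f\circ\gamma$ is given by $d/d\hat\tau=\sigma^2d/d\tau$. Hence
$$\frac{d^2}{d\hat\tau^2}\Big(\frac z\sigma\Big)=\sigma^2(\sigma z''-\sigma''z)=-P(\sigma^2Df\,\gamma')\,\frac z\sigma ,$$
which is the second claim.
\end{proof}

The same computation applies to any conformal change of metric. Since $M$ is closed, being non-focusing depends only on the conformal class.

As $g$ may be incomplete, we mostly parametrize lightlike geodesics by $g_+$-arclength $s$. They are then the orbits of a smooth flow on the compact manifold $S$ of unit lightlike vectors, and inextendible geodesics are defined for all $s\in\R$. Equation (\ref{eq.foc}) becomes
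$$y_{ss}+\kappa\,y_s+P\,y=0,$$
where $P$ and $\kappa=\frac{d}{ds}\log|d\gamma/d\tau|$ are smooth functions on $S$.

\begin{lemma}
\label{lem.riccati}
There is a constant $K$ with the following property. Let $y$ be a positive solution along a lightlike geodesic, on an interval $J$, and let $h=y_s/y$. Then:
\begin{enumerate}
\item $|h|\leq K$ at all points at distance at least $1$ from the ends of $J$.
\item Each of the sets $\{h>K\}$ and $\{h<-K\}$ is an interval, possibly empty.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h_s=-h^2-\kappa h-P$. Choose $K\geq 2$ so that $h_s\leq -h^2/2$ whenever $|h|\geq K$. Then $\{h>K\}$ is an initial part of $J$, and $\{h<-K\}$ is a final part. On them $(1/h)_s\geq 1/2$, and $1/h$ cannot vanish. So each has length at most $2/K\leq 1$, and (1) follows.
\end{proof}

\begin{corollary}
\label{cor.limit}
Let $\gamma_j:[-L_j,L_j]\to M$ be lightlike geodesics with $L_j\to\infty$, carrying positive solutions $y_j$ with $y_j(0)=1$. Then a subsequence of $(\gamma_j,y_j)$ converges, uniformly on compact sets, to an inextendible lightlike geodesic with a positive solution.
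\end{corollary}

\begin{proof}
The initial conditions stay in a compact set, and $|\log y_j(s)|\leq K|s|$ for $|s|\leq L_j-1$.
\end{proof}

\subsection{Principal geodesics}
\label{sec.principal}
Let $g$ be Lorentzian, with Weyl tensor $W$. For any vector $\xi$, define
$$W_\xi(\eta)=W(\eta,\xi)\xi,\qquad Q(\xi)=\tr(W_\xi\circ W_\xi).$$
The quartic form $Q$ is a smooth symmetric $4$-tensor on $M$, and $f^*Q=Q$ for all $f\in G$.

If $\xi$ is lightlike, $W_\xi$ kills $\xi$ and takes its values in $\xi^\perp$. It induces a symmetric endomorphism of the Euclidean space $\xi^\perp/\R\xi$, of squared norm $Q(\xi)$. On this space, the tidal operator is
\begin{equation}
\label{eq.tidal}
R(\cdot,\xi)\xi=W_\xi+P(\xi)\,\mathrm{Id}.
\end{equation}
Put $F=Q^{1/4}$ on lightlike vectors. The {\it Weyl length} $\int F(\gamma')$ of a lightlike curve is independent of the parametrization and invariant under $G$. Principal geodesics are those of Weyl length zero. When $n=3$, $W$ vanishes and all lightlike geodesics are principal.

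\subsection{Lightlike frames}
\label{sec.frames}
Given $x_0\in M$, choose a basis of $T_{x_0}M$ made of lightlike vectors. Extend each of them to a lightlike field along a small transverse hypersurface, and follow the geodesics with these initial velocities. We obtain lightlike geodesic vector fields $\xi_1,\ldots,\xi_n$, each defined on a flow box around $x_0$, which form a frame near $x_0$. The boxes can be taken as small as we wish. We take them so small that each orbit segment carries a solution $z$ of (\ref{eq.foc}) with
$$|\log z|\leq 1,\qquad |z'/z|\leq 1.$$
On a smaller neighborhood of $x_0$, we then have
\begin{equation}
\label{eq.frame}
u+|\Upsilon|\leq C\sum_{i=1}^n\big(|Df\,\xi_i|+|\Upsilon(\xi_i)|\big).
\end{equation}

\section{Uniform focusing}
\label{sec.focus}

In this section and the next two, we assume:
\begin{center}
(H)\quad $\overline\Omega$ contains no non-focusing principal lightlike geodesic.
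\end{center}
We first make (H) quantitative. The passage from the absence of bounded solutions to a uniform estimate is modelled on Ma\~n\'e's argument for quasi-Anosov maps \cite{mane}.

\begin{lemma}
\label{lem.descent}
There are $L\geq 1$ and $\delta>0$ with the following property. If $\gamma:[-L,L]\to\overline\Omega$ is a lightlike geodesic of Weyl length at most $\delta$, and $y$ is a positive solution along $\gamma$, then $\min y\leq y(0)/e$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $L_j\to\infty$, $\delta_j\to0$ and $y_j(0)=1$. By Corollary \ref{cor.limit}, they accumulate on a principal geodesic in $\overline\Omega$ with a solution $y\geq 1/e$. This contradicts (H).
\end{proof}

\begin{proposition}
\label{prop.band}
For every $A>0$ there is a constant $C_A$ with the following property. Let $\gamma:J\to\overline\Omega$ be a compact lightlike geodesic segment of Weyl length at most $A$. Let $y$ be a positive solution along $\gamma$, and $\varphi=\log y$. Then for every $a\in\R$,
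$$\int_{\{a\leq\varphi\leq a+1\}}(1+|\varphi_s|)\,ds\leq C_A .$$
\end{proposition}

\begin{proof}
Let $E=\{a\leq\varphi\leq a+1\}$. It is enough to bound the measure of $E$. Indeed, $\varphi$ is monotone on each of the two intervals of Lemma \ref{lem.riccati}(2). These intervals therefore contribute at most $2$ to $\int_E|\varphi_s|$, and $|\varphi_s|\leq K$ elsewhere.

Call $s\in J$ {\it exceptional} if it is at distance less than $L+1$ from $\partial J$, or if $\gamma|_{[s-L,s+L]}$ has Weyl length greater than $\delta$. A maximal disjoint family of intervals $]s-L,s+L[$ of the second kind has at most $A/\delta$ members. So the exceptional points are covered by at most $A/\delta+2$ intervals, open in $J$, of length at most $4L$. Their complement consists of at most $A/\delta+1$ compact intervals.

Let $J'$ be one of these which meets $E$, and let $s_-$ and $s_+$ be the extreme points of $E\cap J'$. Take $s_0\in E\cap J'$. As long as $s_j\in[s_-,s_+]$, Lemma \ref{lem.descent} provides $s_{j+1}$ with
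$$|s_{j+1}-s_j|\leq L,\qquad \varphi(s_{j+1})\leq\varphi(s_j)-1 .$$
Since $\varphi$ is bounded on $J$, there is a first index $j$ with $s_j\notin[s_-,s_+]$. This point is within $L$ of $s_-$ or $s_+$, and the segment joining them is at distance at least $1$ from $\partial J$. Lemma \ref{lem.riccati}(1) gives
$$a-KL\leq\varphi(s_j)\leq a+1-j .$$
Thus $j\leq KL+1$, and $s_0$ is within $L(KL+1)$ of $s_-$ or $s_+$. So $E\cap J'$ has measure at most $2L(KL+1)$.
\end{proof}

\section{Dynamics of divergent sequences}
\label{sec.collapse}

\subsection{An integral inequality}
\begin{proposition}
\label{prop.integral}
Every point of $\Omega$ has a neighborhood $V\subset\Omega$ such that, for some constant $C$ and all $f\in G$,
$$\int_V\frac{u+|\Upsilon|}{1+(\log\lambda)^2}\,d\vol\leq C .$$
\end{proposition}

\begin{proof}
Take the fields $\xi_i$ of Section \ref{sec.frames}, with flow boxes relatively compact in $\Omega$. Their orbit segments have Weyl length at most some $A$. Let $\gamma(\tau)$ be an orbit segment of $\xi_i$, with its solution $z$.

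The geodesic $f\circ\gamma$ lies in $\Omega$ and has the same Weyl length as $\gamma$. Its arclength is $ds=|Df\,\xi_i|\,d\tau$. By Lemma \ref{lem.cov}, it carries the positive solution $y=\lambda z$. With $\varphi=\log y$, we have
$$|\varphi-\log\lambda|\leq 1,\qquad |\Upsilon(\xi_i)|\,d\tau\leq|\varphi_s|\,ds+d\tau .$$
Applying Proposition \ref{prop.band} to three consecutive bands, we get for every $a$
$$\int_{\gamma\cap\{a\leq\log\lambda\leq a+1\}}\big(|Df\,\xi_i|+|\Upsilon(\xi_i)|\big)\,d\tau\leq C .$$
Divide by $1+a^2$ and sum over $a\in{\bf Z}$. Then integrate over the orbits of the flow box, sum over $i$, and use (\ref{eq.frame}).
\end{proof}

\subsection{Collapse almost everywhere}
A sequence of $G$ is {\it divergent} if it has no convergent subsequence.

\begin{corollary}
\label{cor.collapse}
Let $(f_k)$ be a divergent sequence of $G$. For almost every $x\in\Omega$, there is a subsequence along which
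\begin{equation}
\label{eq.collapse}
\lambda_k(x)\,u_k(x)^m\longrightarrow 0\qquad\text{for every integer } m\geq 0 .
\end{equation}
\end{corollary}

\begin{proof}
Use Proposition \ref{prop.integral}, identity (\ref{eq.vol}) and Fatou's lemma. For almost every $x\in\Omega$, there is a subsequence along which, at the point $x$,
$$\lambda_k\leq C_x,\qquad u_k+|\Upsilon_k|\leq C_x\big(1+(\log\lambda_k)^2\big).$$
If $\lambda_k(x)$ were bounded below along a further subsequence, Lemma \ref{lem.proper} would contradict divergence. So $\lambda_k(x)\to0$, and (\ref{eq.collapse}) follows from the bound on $u_k$.
\end{proof}

\section{Curvature at collapsing points: proof of Theorem \ref{thm.general}}
\label{sec.general}

We assume that $G$ is noncompact, that $\Omega\neq\emptyset$ and that (H) holds, and we look for a contradiction. Fix a divergent sequence $(f_k)$. Call $x\in\Omega$ {\it good} if (\ref{eq.collapse}) holds along a subsequence. Good points are dense in $\Omega$. At a good point we always pass to such a subsequence, and we drop the index $k$ from $f$, $\lambda$, $u$ and $\Upsilon$.

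By the Cartan decomposition of $\mathrm{O}(1,n-1)$, there are $g_+$-orthonormal bases $(e_+,e_1,\ldots,e_{n-2},e_-)$ at $x$ and $(e'_+,e'_1,\ldots,e'_{n-2},e'_-)$ at $f(x)$ such that
\begin{equation}
\label{eq.kak}
Df\,e_+=u\,e'_+,\qquad Df\,e_i=\lambda\,e'_i,\qquad Df\,e_-=\frac{\lambda^2}{u}\,e'_- .
\end{equation}
Here $e_\pm$ are lightlike with $g(e_+,e_-)=1$, and the $e_i$ form a $g$-orthonormal basis of their orthogonal complement; the same holds at $f(x)$. Note that $\lambda^2/u\leq\lambda$. The bases depend on $k$, and we may assume that those at $x$ converge.

\subsection{Dimension three}
The Cotton tensor is a $G$-invariant section of $\Lambda^2T^*M\otimes T^*M$. By (\ref{eq.kak}), its norm at a good point is at most $C\,(u\lambda)\,u$, which tends to $0$. This contradicts $x\in\Omega$. From now on, $n\geq 4$.

\subsection{The shape of the Weyl tensor}
The next two lemmas recover part of the pp-wave geometry which appears for balanced contractions in \cite{degen}, \cite{mp} and \cite{dfmpz}. Here we only need the pointwise information (\ref{eq.collapse}).

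\begin{lemma}
\label{lem.typeN}
On $\Omega$ we have $Q=\alpha^4$, where $\alpha$ is a nowhere vanishing lightlike $1$-form, smooth and locally defined up to sign. The function $|\alpha|$, extended by $0$ outside $\Omega$, is continuous on $M$.
\end{lemma}

\begin{proof}
As a covariant $4$-tensor, $W$ satisfies $W=\lambda^{-2}f^*W$. Evaluate this at a good point on four vectors of the basis (\ref{eq.kak}). If $e_+$ occurs at most once, the result is at most $C\lambda^{-2}u\lambda^3=Cu\lambda$. If $e_+$ occurs twice and $e_-$ occurs too, it is at most $C\lambda^{-2}u^2(\lambda^2/u)\lambda=Cu\lambda$. If $e_+$ occurs more than twice, it is zero.

So in the limit basis, only the components $W(e_+,e_i,e_+,e_j)$ survive, together with those deduced from them by symmetry. This means that
\begin{equation}
\label{eq.typeN}
W=\sum_{i,j}\Phi_{ij}\,(\alpha\wedge\theta^i)\otimes(\alpha\wedge\theta^j),
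\end{equation}
where $\alpha$ is a multiple of $g(e_-,\cdot)$, $\theta^i=g(e_i,\cdot)$, and $\Phi$ is symmetric. The tensors of this form make up a closed set, so (\ref{eq.typeN}) holds at every point of $\Omega$. We scale $\alpha$ so that $\sum\Phi_{ij}^2=1$.

For any vector $\xi$, put $\omega^i=\alpha(\xi)\theta^i-\theta^i(\xi)\alpha$. Then
$$W_\xi=\pm\sum_{i,j}\Phi_{ij}\,\omega^i\otimes(\omega^j)^\sharp,\qquad g(\omega^i,\omega^j)=\alpha(\xi)^2\delta^{ij}.$$
Hence $Q(\xi)=\alpha(\xi)^4$. If $\xi$ is a local vector field with $Q(\xi)>0$, we recover $\pm\alpha$ as $Q(\xi,\xi,\xi,\cdot)/Q(\xi)^{3/4}$, which is smooth. The last claim holds because $Q$ is continuous on $M$ and vanishes outside $\Omega$.
\end{proof}

\begin{lemma}
\label{lem.congruence}
The lightlike field $Z=\alpha^\sharp$ satisfies $\nabla_ZZ=0$ on $\Omega$. Moreover, $\xi\mapsto\nabla_\xi Z$ induces a scalar endomorphism $\vartheta\,\mathrm{Id}$ of $Z^\perp/\R Z$.
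\end{lemma}

\begin{proof}
Both conditions are closed, so it suffices to check them at a good point $x$. We have $f^*\alpha=\pm\alpha$, and $|\alpha|$ is bounded on $M$. By (\ref{eq.kak}), it follows that $\alpha(e_i)$ and $\alpha(e_-)$ are $O(\lambda)$. Since $\alpha_x\neq0$, the number $\alpha(e_+)$ stays away from $0$. Hence any fixed $\xi\in\ker\alpha_x$ has $e_+$-component $O(\lambda)$, and
$$|Df\,\xi|=O\big(\lambda(1+u)\big).$$
Now $\widehat\nabla Q=f^*(\nabla Q)$, and $\nabla Q$ is bounded on $M$. Thus
$$|\widehat\nabla_\xi Q|=O\big(\lambda(1+u)u^4\big),$$
which tends to $0$ by (\ref{eq.collapse}). We have $\widehat\nabla_\xi Q=4\alpha^3\cdot\widehat\nabla_\xi\alpha$, and multiplication by $\alpha_x^3$ is injective. So $\widehat\nabla_\xi\alpha\to0$. By (\ref{eq.lc}), this reads
$$\nabla_\xi Z-\Upsilon(\xi)Z+\Upsilon(Z)\xi\longrightarrow0\qquad\text{for all }\xi\in Z^\perp .$$
For $\xi=Z$, the last two terms cancel and we get $\nabla_ZZ=0$. Reducing modulo $Z$, we see that the endomorphism induced by $\nabla Z$ is a limit of scalar ones, hence is scalar.
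\end{proof}

\subsection{End of the proof}
Let $\gamma$ be an inextendible geodesic whose initial velocity is $Z(x)$, for some $x\in\Omega$. As long as $\gamma$ stays in $\Omega$, its affine velocity $\gamma'$ equals $\pm Z$, so $|\gamma'|=|\alpha|$. The velocity of a geodesic never vanishes, while $|\alpha|$ tends to $0$ at $\partial\Omega$. Hence $\gamma$ never leaves $\Omega$, and
\begin{equation}
\label{eq.speed}
|\gamma'|\leq C\quad\text{along all of }\gamma .
\end{equation}
It is principal, because $Q(Z)=\alpha(Z)^4=0$. Choose the sign of $Z$ along $\gamma$ so that $\gamma'=Z$. The trace of the Riccati equation for $\nabla Z$ on $Z^\perp/\R Z$ is $\vartheta'+\vartheta^2+P(Z)=0$. So $y=\exp\int\vartheta\,d\tau$ is a positive solution of (\ref{eq.foc}) along all of $\gamma$.

By (H), $\inf y=0$. Reversing the orientation if necessary, we assume that $\inf_{s\geq0}y=0$, with $\tau=0$ at $s=0$. For $\varepsilon>0$, the function
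$$Y=y\,\Big(1+\varepsilon\int_0^\tau\frac{d\tau}{y^2}\Big)$$
is another solution, and $Y\geq y$ for $s\geq0$. By (\ref{eq.speed}) we have $d\tau\geq ds/C$, and by Lemma \ref{lem.riccati} the function $\log y$ is $K$-Lipschitz in $s$. Keeping only the part of the integral over $[s-1,s]$, we get
\begin{equation}
\label{eq.Y}
Y(s)\geq\frac{c\,\varepsilon}{y(s)}\qquad\text{for }s\geq1 .
\end{equation}

Let $m_0$ be the minimum of $y$ on $[0,L]$. Choose $s_1>L$ with $y(s_1)<m_0$, and then $\varepsilon$ so small that $Y(s_1)<m_0$. Next choose $s_2>s_1+L$ with $y(s_2)$ very small. Then $y$ is very small on $[s_2-L,s_2]$, and by (\ref{eq.Y}) we can arrange that $Y\geq m_0$ on this interval. We also have $Y\geq m_0$ on $[0,L]$.

Therefore the minimum of $Y$ on $[0,s_2]$ is attained at a point $s_*$ between $L$ and $s_2-L$. This contradicts Lemma \ref{lem.descent}, applied to $Y$ on $[s_*-L,s_*+L]$. Theorem \ref{thm.general} is proved. \qed

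\section{Application to the null convergence condition:\\ proof of Theorems \ref{thm.main} and \ref{thm.signature}}

\subsection{Proof of Theorem \ref{thm.main}}
\label{sec.flat}
Suppose that a principal geodesic carries a solution $y$ with positive infimum. By the null convergence condition, $y$ is a concave function of the affine parameter. After reversing the orientation if necessary, $y$ is nonincreasing for large $s$, so it has a positive limit as $s\to+\infty$.

Apply Corollary \ref{cor.limit} to the translates of this geodesic by times $s_j\to+\infty$. We obtain a principal geodesic along which the constant $1$ solves (\ref{eq.foc}). Along it $P=0$, so its tidal operator vanishes identically by (\ref{eq.tidal}). This contradicts the generic condition. By Theorem \ref{thm.general}, $G$ is compact or $M$ is conformally flat.

Assume now that $M$ is conformally flat and lightlike complete. A positive solution along an inextendible lightlike geodesic would be a positive concave function on $\R$, hence constant. Again this contradicts the generic condition. The following lemma completes the proof.

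\begin{lemma}
\label{lem.cover}
Let $(M,g)$ be closed and conformally flat. Assume that no inextendible lightlike geodesic carries a positive solution of (\ref{eq.foc}). Then the universal cover $\widetilde M$ is conformally equivalent to $\R\times\Sph^{n-1}$.
\end{lemma}

\begin{proof}
Every solution has zeros arbitrarily far in both directions, since otherwise Corollary \ref{cor.limit} would produce a positive one. Let $D:\widetilde M\to\R\times\Sph^{n-1}$ be the developing map, a local conformal diffeomorphism. Along the lightlike geodesics of $\R\times\Sph^{n-1}$ parametrized by $t$, equation (\ref{eq.foc}) is $y''+y=0$. By conformal covariance, $t\circ D$ changes by $\pi$ between two consecutive zeros of a nonzero solution. So $D$ maps each inextendible lightlike geodesic bijectively onto a complete one. In other words, lightlike geodesic segments lift through $D$ from any preimage of their origin.

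Given $p\in\R\times\Sph^{n-1}$, take fields $\xi_1,\ldots,\xi_n$ near $p$ as in Section \ref{sec.frames}, with flows $\psi_i$. The map
$$(t_1,\ldots,t_n)\mapsto\psi_1^{t_1}\circ\cdots\circ\psi_n^{t_n}(p)$$
is a diffeomorphism from a small cube onto a neighborhood $O$ of $p$. Lifting the corresponding broken geodesics gives a smooth section of $D$ over $O$ through each preimage of $p$. Lifting them backwards shows that these sections cover $D^{-1}(O)$. So $D$ is a covering, and its target is simply connected.
\end{proof}

\begin{corollary}
Let $(M,g)$ be a closed smooth Lorentzian manifold of dimension $n\geq3$.
\begin{enumerate}
\item If $\pi_1(M)$ is finite and $g$ satisfies the null convergence condition and the generic condition, then $\Conf(M,g)$ is compact.
\item If every inextendible lightlike geodesic has a pair of conjugate points, then $\Conf(M,g)$ is compact or $\widetilde M$ is conformally equivalent to $\R\times\Sph^{n-1}$.
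\end{enumerate}
\end{corollary}

\begin{proof}
There is no local diffeomorphism from a closed manifold to $\R\times\Sph^{n-1}$. So $M$ cannot be conformally flat in case (1), and Theorem \ref{thm.main} applies.

Along a principal geodesic, (\ref{eq.tidal}) shows that (\ref{eq.foc}) is the Jacobi equation on $\gamma'^\perp/\R\gamma'$. If there are conjugate points, Sturm's theorem excludes positive solutions. Thus (2) follows from Theorem \ref{thm.general} and Lemma \ref{lem.cover}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.signature}}
Let $x_0$ be the given point and $I$ the invariant, of weight $w$. For $f\in G$ we have $I=\lambda^w\,I\circ f$. So the finite measure $\nu=|I|^{n/w}\vol$ is $G$-invariant.

Take the fields $\xi_i$ of Section \ref{sec.frames} at $x_0$. Let $V$ be a neighborhood of $x_0$, contained in their flow boxes, on which (\ref{eq.frame}) holds, $|I|\geq c$, and $P(\xi)\geq c|\xi|^2$ for all lightlike $\xi$. For $f\in G$, put $A_f=V\cap f^{-1}(V)$. On $A_f$ we have $C^{-1}\leq\lambda\leq C$.

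We claim that for every $\rho>0$, the set
$$G_\rho=\{f\in G\ |\ \nu(A_f)\geq\rho\}$$
is relatively compact. Let $\gamma$ be an orbit segment of $\xi_i$, with its solution $z$. Parametrize it by $r=\int d\tau/z^2$, and put $v=1/(\lambda z)$. Equation (\ref{eq.sigma}) gives
$$v_{rr}=z^4\,P(Df\,\xi_i)\,v\geq0 .$$
So $v$ is positive and convex. On $\gamma\cap A_f$ we have $C^{-1}\leq v\leq C$ and $v_{rr}\geq c|Df\,\xi_i|^2$.

Fix a small $\eta>0$. Remove from $\gamma\cap A_f$ its initial and final parts of measure $\eta$, and call $B$ what is left. Each point of $B$ has points of $\gamma\cap A_f$ at distance at least $\eta/2$ on both sides. By convexity, $|v_r|\leq C/\eta$ on $B$. It follows that $|\Upsilon(\xi_i)|\leq C/\eta$ on $B$. Since $v_r$ is nondecreasing, we also get
$$\int_B|Df\,\xi_i|^2\,dr\leq C\int_Bv_{rr}\,dr\leq\frac C\eta .$$
Hence $|Df\,\xi_i|\leq C/\eta$ on $B$, outside a set of measure at most $\eta$.

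By Fubini's theorem and (\ref{eq.frame}), we have $u+|\Upsilon|\leq C/\eta$ on $A_f$, outside a set of $\nu$-measure at most $C\eta$. Choose $\eta$ with $C\eta<\rho$. Then every $f\in G_\rho$ has a point at which $u$, $|\Upsilon|$ and $1/\lambda$ are bounded independently of $f$. Lemma \ref{lem.proper} proves the claim.

Finally, choose an integer $N$ with $N\nu(V)\geq2\nu(M)$, and put $\rho=\nu(M)/(2N^2)$. If $G$ were noncompact, we could find $f_1,\ldots,f_N$ with $f_j^{-1}f_i\notin G_\rho$ for all $i\neq j$. Then $\nu(f_iV\cap f_jV)<\rho$ for $i\neq j$, and
$$\nu\Big(\bigcup_{i=1}^Nf_iV\Big)\geq N\nu(V)-N^2\rho>\nu(M).$$
This is impossible, so $G$ is compact. \qed

\end{document}
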